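\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bL}{\mathbf L}
\newcommand{\bU}{\mathbf U}
\newcommand{\bA}{\mathbf A}
\newcommand{\bE}{\mathbf E}
\newcommand{\cW}{\mathcal W}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fp}{\mathfrak p}
\newcommand{\OG}{\mathrm{OG10}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\OO}{O}

\title[Finite symmetries of O'Grady's tenfolds and their analogues]{Finite symmetries of O'Grady's tenfolds and of their singular analogues}
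\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the symplectic rigidity of O'Grady's tenfolds to the deformation types defined by all non-primitive Mukai vectors of positive square on a K3 surface. We also determine all finite groups that act faithfully on a manifold of type $\OG$: they are the cyclic groups of $35$ explicit orders.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a projective K3 surface, $w$ a primitive Mukai vector with $w^2=2k>0$, and $M_v(S,H)$ the moduli space of semistable sheaves with Mukai vector $v=mw$ for a $v$-generic polarization $H$. For $(m,k)=(2,1)$, this space has a crepant resolution, discovered by O'Grady~\cite{OG}, whose deformations are the manifolds \emph{of type $\OG$}, or \emph{of type $(2,1)$}. In all other cases $M_v(S,H)$ is already $\Q$-factorial and terminal, and we say that a primitive symplectic variety is \emph{of type $(m,k)$} if it is equivalent to $M_v(S,H)$ under locally trivial deformations. Varieties of type $(m,k)$ have dimension $2m^2k+2$ and need not be projective.

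Giovenzana, Grossi, Onorati and Veniani~\cite[Theorem~1.1]{GGOV} showed that no non-trivial finite group acts faithfully and symplectically on a manifold of type $\OG$. We strengthen this result in two ways. First, we extend it from $(m,k)=(2,1)$ to every non-primitive Mukai vector.

\begin{theorem}\label{thm:A}
Let $m\ge2$ and $k\ge1$. Every finite group $G$ of symplectic automorphisms of a variety $X$ of type $(m,k)$ acts trivially on $H^2(X,\Z)$. Moreover, $G$ is trivial, unless $k=1$ and $m\ge3$, in which case $|G|\le2$.
\end{theorem}

The statement is sharp. It fails for $m=1$, as the Hilbert schemes of a K3 surface with a symplectic involution show, and $|G|=2$ occurs for $k=1$ and every $m\ge3$ (Remark~\ref{rmk:sharp}).

Second, for type $\OG$ we remove the hypothesis that the action be symplectic.

\begin{theorem}\label{thm:B}
A finite group acts faithfully by automorphisms on some manifold of type $\OG$ if and only if it is cyclic of order $n$, where
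\[
n\le19\quad\text{or}\quad n\in\{21,22,23,25,26,27,28,33,34,36,38,42,44,50,54,66\}.
\]
\end{theorem}

It follows at once from \cite{GGOV} that such a group is cyclic with $\varphi(n)\le22$. The prime orders were treated by Brandhorst and Cattaneo~\cite{BC} and by Billi and Grossi~\cite{BG}. Muller~\cite{Mu} found the composite orders of the automorphisms acting trivially on the N\'eron--Severi lattice. These results leave fifteen values of $n$ undecided. We show that $10$, $15$, $26$, $34$, $38$, $50$, $54$ occur, and that $20$, $24$, $30$, $32$, $40$, $46$, $48$, $60$ do not. For finite groups of symplectic \emph{birational} transformations, see Marquand and Muller~\cite{MM}. For recent work on the case $m=1$, see Fu, Wang and Zheng~\cite{FWZ}.

Both proofs use an idea of \cite{GGOV}: a definite lattice without short vectors has large determinant, by sphere packing bounds, whereas gluing forces its determinant to be small. For Theorem~\ref{thm:A}, the main geometric step is that no ample class is orthogonal to an algebraic class $\delta$ with $-2k-2\le\delta^2<0$. This range grows with $k$, which makes the argument uniform; the Leech lattice is not needed. The last step, \S\ref{sec:aut0}, concerns automorphisms acting trivially on $H^2$. These are studied for singular symplectic varieties by Denisi and Onorati~\cite{DO}, and we claim no priority for that step. For Theorem~\ref{thm:B}, we combine the packing bounds with Hilbert reciprocity and with the gluing techniques used for K3 surfaces by McMullen~\cite{McM} and Brandhorst~\cite{Br}. No computer enumeration is involved.

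Section~\ref{sec:prelim} collects the tools. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Sections~\ref{sec:A} and~\ref{sec:B}, which are independent of each other.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lattices}
For a lattice $L$ we write $L^\vee$ for its dual, $L^\sharp=L^\vee/L$ for its discriminant group, $\det L=|L^\sharp|$, and $\det_pL$ for the $p$-part of $\det L$. An isometry $g$ induces an isometry $g^\sharp$ of $L^\sharp$. The \emph{divisibility} of $v\in L$ is the positive generator of $v\cdot L$. The \emph{coinvariant lattice} of $g$ is the orthogonal complement of its fixed lattice. Root lattices are negative definite, $\bU$ is the hyperbolic plane, $[a]$ is the lattice generated by a vector of square $a$, and $L(a)$ is $L$ with its form multiplied by $a$.

We use freely Nikulin's description of overlattices by gluing~\cite[\S\S1.4--1.5]{Ni}, and Milgram's formula, by which the discriminant form of an even lattice determines its signature modulo $8$. If $C\subset L$ is primitive and non-degenerate, then $C^\vee$ is the orthogonal projection of $L^\vee$.

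\begin{lemma}\label{lem:prime}
Let $L$ be an even lattice of rank $b$ with $L^\sharp$ cyclic. Let $C$ be the coinvariant lattice of an isometry $g$ of prime order $p$, and put $r=\rank C$.
\begin{enumerate}
\item If $p=2$, then $\det C\le 2^{\min(r,b-r)}\det L$.
\item If $p$ is odd, then $(1-g)C^\vee\subset C$, and $C^\sharp\cong(\Z/p)^a$ with $a\le r/(p-1)$ and $a\le b-r+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi$ be the projection to $C\otimes\Q$. The group $C^\vee/\pi(L)$ is a quotient of $L^\sharp$, and $\pi(L)/C$ is generated by $\min(r,b-r)$ elements. For $p=2$ the latter group is killed by $1-g=2$, which gives (1).

An isometry of a cyclic discriminant form has order at most $2$. So for odd $p$ we have $g^\sharp=\mathrm{id}$, and $(1-g)C^\vee=(1-g)L^\vee\subset C$. Since $C^\vee/(1-g)C^\vee\cong(\Z/p)^{r/(p-1)}$, (2) follows.
\end{proof}

\subsection{Sphere packings}
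Define numbers $d_r$ by the following table.
\[
\begin{array}{c|ccccccccccc}
r&1&2&3&4&5&6&7&8&9&10&11,\dots,21\\ \hline
d_r&6&27&108&324&972&2187&4374&6561&10600&16200&22900
\end{array}
\]

\begin{lemma}\label{lem:pack}
Let $K$ be a negative definite lattice of rank $r\in\{1,\dots,21\}$ such that $v^2\le-\mu<0$ for all non-zero $v\in K$. Then $\det K\ge(\mu/6)^rd_r$.
\end{lemma}

\begin{proof}
For $r\le8$ this is the inequality $\det K\ge\mu^r/\gamma_r^r$, where Hermite's constants satisfy $\gamma_r^r=1,\frac43,2,4,8,\frac{64}3,64,256$. For $r\ge9$ we use $\det K\ge(\mu/4)^r/b_r^2$, where $b_r$ is Rogers' bound on the center density, listed in \cite[Table~1.2]{CS} and \cite[Table~1]{GGOV}. The entry $d_r$ is a lower bound for $(3/2)^r/b_r^2$.
\end{proof}

\subsection{Varieties of type $(m,k)$}\label{sec:facts}
Assume $m\ge2$ and $(m,k)\ne(2,1)$, and put $\Lambda=3\bU\oplus2\bE_8\oplus[-2k]$. The period domain of a lattice $L$ of signature $(3,*)$ is
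\[
\Omega(L)=\{[\sigma]\in\mathbb P(L\otimes\C)\mid\sigma^2=0,\ \sigma\cdot\bar\sigma>0\}.
\]
We call a period \emph{irrational} if the plane spanned by $\operatorname{Re}\sigma$ and $\operatorname{Im}\sigma$ contains no non-zero rational vector. All deformations below are locally trivial. We need the following results.

\begin{enumerate}
\item[(A)] \cite{KLS,PR1,PR2}. The space $M_v(S,H)$ is a simply connected, projective, $\Q$-factorial, terminal primitive symplectic variety, whose deformation class depends only on $(m,k)$. There is a Hodge isometry $H^2(M_v(S,H),\Z)\cong v^\perp\cong\Lambda$, given on algebraic classes by determinant line bundles.

\item[(B)] \cite{OPR}. The monodromy group $\Gamma\subset\OO(\Lambda)$ consists of the orientation-preserving isometries that act as $\pm1$ on $\Lambda^\sharp$. The most singular locus $Y$ of a variety $X$ of type $(m,k)$ is a manifold of type $\mathrm{K3}^{[k+1]}$, and the restriction $H^2(X,\Z)\to H^2(Y,\Z)$ is $m$ times a Hodge isometry.

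\item[(C)] \cite{BL2}. Such an $X$ is $\Q$-factorial and terminal. It is projective if and only if $\NS(X)$ contains a class of positive square. It has a universal deformation, whose period map to $\Omega(\Lambda)$ is a local isomorphism. Fix a connected component $\fM$ of the space of marked varieties of type $(m,k)$. Two members of $\fM$ with the same period are bimeromorphic.

\item[(D)] \cite[Theorem~4.9]{LMP}. Suppose that two projective members of $\fM$ have the same period and that some class of $\Lambda$ is ample on both. Then the identification of their second cohomology groups is induced by an isomorphism.

\item[(E)] \cite[Proposition~5.22]{BL2}, \cite[Proposition~2.12]{LMP}. Let $\pi\colon X\to\bar X$ be a \emph{contraction}, that is, a bimeromorphic morphism of primitive symplectic varieties. The space $R_\pi=(\pi^*H^2(\bar X,\Q))^\perp$ lies in $\NS(X)_\Q$. The morphism $\pi$ deforms, together with a locally trivial deformation of $\bar X$, along all small deformations of $X$ on which $R_\pi$ stays of type $(1,1)$.

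\item[(F)] \cite{Ve}, \cite[Proposition~3.11]{BL1}. If $\rank L\ge5$, then the orbit of an irrational period under a finite index subgroup of $\OO(L)$ is dense in $\Omega(L)$. Hence a non-empty open set invariant under such a subgroup contains all irrational periods.

\item[(G)] \cite{BM}, \cite[Theorem~1]{BHT}, \cite{Mo}. Let $Y$ be of type $\mathrm{K3}^{[k+1]}$, with Markman's embedding $H^2(Y,\Z)=w^\perp\subset\widetilde\Lambda=4\bU\oplus2\bE_8$, where $w^2=2k$. Let $\delta\in\NS(Y)$ satisfy $\delta^2<0$. If $\widetilde\Lambda\cap(\Q w+\Q\delta)$ contains a vector $s\notin\Q w$ with $s^2\ge-2$ and $|s\cdot w|\le k$, then no K\"ahler class is orthogonal to $\delta$.
\end{enumerate}

\subsection{Torelli theorem for type $\OG$}
The second cohomology lattice of a manifold of type $\OG$ is $\bL=3\bU\oplus2\bE_8\oplus\bA_2$. Let $\cW\subset\bL$ consist of the vectors of square $-2$ or $-4$, together with the vectors of divisibility $3$ and square $-6$ or $-24$. The hyperplanes orthogonal to the $(1,1)$-classes in $\cW$ cut the positive cone into the K\"ahler-type chambers, one of which is the K\"ahler cone \cite[Theorem~5.5]{MO}.

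For $g\in\OO(\bL)$ of order $n\ge3$ and $d\mid n$, put
\[
N_d=\ker\Phi_d(g),\qquad T=N_n,\qquad K=(N_1\oplus T)^\perp,
\]
where $\Phi_d$ is the cyclotomic polynomial. We call $g$ \emph{admissible} if $N_1$ has signature $(1,*)$, $T$ has signature $(2,*)$, and $K\cap\cW=\emptyset$. In this case $K$ is negative definite. The following criterion is standard.

\begin{proposition}\label{prop:torelli}
Let $n\ge3$. Some manifold of type $\OG$ has an automorphism of order $n$ if and only if $\bL$ has an admissible isometry of order $n$.
\end{proposition}

\begin{proof}
By \cite[Theorem~1.1]{GGOV}, an automorphism of order $n$ multiplies the symplectic form $\sigma$ by a primitive $n$-th root of unity. Thus $\sigma\in T\otimes\C$, while $N_1\otimes\R$ contains a K\"ahler class. This gives the signatures. The vectors of $K$ are of type $(1,1)$ and orthogonal to a K\"ahler class, so $K\cap\cW=\emptyset$.

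Conversely, let $g$ be admissible. Some eigenspace of $g$ in $T\otimes\C$ contains a vector $\sigma$ with $\sigma\cdot\bar\sigma>0$, and $\sigma^2=0$ because $n\ge3$. For a very general choice we have $\sigma^\perp\cap\bL=T^\perp$. No vector of $\cW\cap T^\perp$ is orthogonal to all of $N_1$, so some $h\in N_1$ with $h^2>0$ lies in a chamber. By the surjectivity of the period map and \cite[Theorem~5.16]{Ma}, there is a marked manifold with period $\sigma$ on which $h$ is a K\"ahler class. As $g$ rotates the plane of $\sigma$ and fixes $h$, it preserves the orientation, so it is a monodromy operator \cite[Theorem~5.4]{On}. It is therefore induced by an automorphism \cite[Theorem~1.3]{Ma}, which has order $n$ by \cite{MW}.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}

The case $(m,k)=(2,1)$ is \cite[Theorem~1.1]{GGOV}, so we work in the setting of \S\ref{sec:facts}.

\subsection{Short classes define walls}
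We first construct a contraction associated with the decomposition $v=(w+\delta)+(w-\delta)+(m-2)w$, which is available because $m\ge2$. Contractions obtained by moving the polarization onto a wall are studied in \cite{AS}; for type $\OG$, compare \cite{MO}.

\begin{lemma}\label{lem:model}
Let $2\le e\le k+1$. There is a variety $M$ of type $(m,k)$ with a contraction $\pi$ such that $R_\pi=\Q\delta$, where $\delta\in H^2(M,\Z)$ has square $-2e$ and divisibility $1$.
\end{lemma}

\begin{proof}
Take a K3 surface $S$ with $\NS(S)=\Z\ell\oplus\Z D$, where $\ell^2=2k$, $D^2=-2e$ and $\ell\cdot D=0$. As $\Z D$ contains no root, we may assume that $\ell$ is ample. Put $w=(0,\ell,1)$, $v=mw$ and $\delta=(0,D,0)\in v^\perp$. Since $\NS(S)$ is primitive in a unimodular lattice, some $u\in H^2(S,\Z)$ satisfies $u\cdot\ell=0$ and $u\cdot D=1$. Hence $\delta$ has divisibility $1$ in $v^\perp$.

Let $H=\nu\ell+D$ with $\nu\gg0$. Consider a pure sheaf $E$ with Mukai vector $jw$, $j\le m$, and a non-zero subsheaf with Mukai vector $(0,x\ell+yD,z)$. There are only finitely many possible pairs $(x,y)$, because $x\ell+yD$ is effective of bounded degree. The slope of the subsheaf minus the slope of $E$ has the sign of $z-x$ for the polarization $\ell$. For the polarization $H$ it has the sign of
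\begin{equation}\label{eq:slope}
2k\nu(z-x)+2ey.
\end{equation}
For large $\nu$, the number \eqref{eq:slope} vanishes only if $z=x$ and $y=0$, and it is positive if $z>x$. So $H$ is $v$-generic, and $H$-semistability implies $\ell$-semistability.

We obtain a morphism $M=M_v(S,H)\to M_v(S,\ell)$, which is injective on the non-empty open set of sheaves with integral support. Let $\pi\colon M\to\bar M$ be the induced birational morphism onto the normalization of the image. The variety $\bar M$ is projective, hence primitive symplectic \cite[Remark~2.3]{LMP}.

By \cite[Theorem~8.1.5]{HL}, the determinant line bundles of the classes in $v^\perp$ of the form $(a,b\ell,c)$ are, up to a multiple, pulled back from $M_v(S,\ell)$. These classes span $\delta^\perp\cap\NS(M)_\Q$. Therefore $R_\pi\subset\Q\delta$, and it remains to show that $\pi$ contracts a curve.

The classes $\ell\pm D$ have square $2k-2e\ge-2$ and $\ell$-degree $2k$, so they contain curves $C_\pm$. These are integral, since all $\ell$-degrees are multiples of $2k$. Choose line bundles $A$ on $C_+$, $B$ on $C_-$, and $F$ on a curve in $|\ell|$, all of Euler characteristic $1$. Then $\dim\operatorname{Ext}^1(A,B)=C_+\cdot C_-=2k+2e$. Consider a non-split extension
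\[
0\to B\to E_\xi\to A\to0.
\]
A non-zero subsheaf supported on $C_-$ lies in $B$, so it has $(x,y)=(1,-1)$ and $z\le1$. One supported on $C_+$ maps isomorphically onto a proper subsheaf of $A$, so it has $(x,y)=(1,1)$ and $z\le0$. Every other non-zero proper subsheaf has $(x,y)=(2,0)$ and $z<2$. In each case \eqref{eq:slope} is negative, so $E_\xi$ is $H$-stable.

The sheaves $A$ and $B$ are simple, and $B$ is the largest subsheaf of $E_\xi$ supported on $C_-$. So $E_\xi$ determines $\xi$ up to a scalar, and $[\xi]\mapsto E_\xi\oplus F^{\oplus(m-2)}$ is an injective morphism $\mathbb P^{2k+2e-1}\to M$. For the polarization $\ell$, all these sheaves are S-equivalent to $A\oplus B\oplus F^{\oplus(m-2)}$. Hence $\pi$ contracts this projective space to a point.
\end{proof}

\begin{proposition}\label{prop:wall}
Let $X$ be a projective variety of type $(m,k)$, and let $\delta\in\NS(X)$ satisfy $-2k-2\le\delta^2<0$. Then no ample class $h\in\NS(X)$ is orthogonal to $\delta$.
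\end{proposition}

\begin{proof}
We may assume that $\delta$ is primitive, of square $-2e$ and divisibility $d$.

Suppose first that $e=1$ or $d>1$. By (B), we can regard $\delta$ and $h$ as classes on $Y$, where $h$ is still ample. If $e=1$, we apply (G) with $s=\delta$. If $d>1$, then $\delta/d$ has order $d$ in $\Lambda^\sharp$. Hence $s=(\delta+cw)/d$ lies in $\widetilde\Lambda$ for some integer $c$ with $1\le|c|\le d/2$. We have
\[
s^2=\frac{2kc^2-2e}{d^2}\ge-\frac2{d^2},\qquad |s\cdot w|=\frac{2k|c|}{d}\le k,
\]
and (G) applies again.

Now let $d=1$ and $2\le e\le k+1$, and choose a marking of $X$ in $\fM$. Let $V\subset\Omega(\delta^\perp)$ be the set of periods of those members of $\fM$ that have a contraction $\pi$ with $R_\pi=\Q\delta$. By (B) and Eichler's criterion, $\Gamma$ is transitive on the vectors of square $-2e$ and divisibility $1$. So $V$ is non-empty by Lemma~\ref{lem:model}. It is open by (C) and (E). It is invariant under the stabilizer of $\delta$ in $\Gamma$, which has finite index in $\OO(\delta^\perp)$. By (F), it contains all irrational periods of $\Omega(\delta^\perp)$.

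Assume that $h\cdot\delta=0$. Let $X'$ be a very general small deformation of $X$ on which $h$ and $\delta$ stay algebraic. Then $h$ is ample on $X'$, we have $\NS(X')_\Q=\Q h\oplus\Q\delta$, and the period of $X'$ is irrational. So there is a member $M'$ of $\fM$ with the same period and with a contraction $\pi\colon M'\to\bar M'$ such that $R_\pi=\Q\delta$.

Both $M'$ and $\bar M'$ are projective, by the projectivity criterion for primitive symplectic varieties \cite[Theorem~6.9]{BL2}, and $\pi^*\NS(\bar M')_\Q=\Q h$. As parallel transport preserves the orientation, $h$ lies in the positive cone of $M'$. So $h$ is a positive multiple of the pullback of an ample class. It is therefore nef on $M'$, and it is not ample because $\pi$ is not an isomorphism.

On the other hand, an ample rational class of $M'$ close enough to $h$ is also ample on $X'$. By (D), the ample cones of $X'$ and $M'$ coincide. Thus $h$ is ample on $M'$, a contradiction.
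\end{proof}

\subsection{Non-trivial action on second cohomology}
Suppose that some $f\in G$ induces an isometry $g\in\OO(\Lambda)$ of prime order $p$. Its fixed space contains the real and imaginary parts of the symplectic form, as well as a K\"ahler class. So the coinvariant lattice $C$ is negative definite, of rank $1\le r\le20$.

By (C), $f$ extends to the small deformations of $X$ whose period is orthogonal to $C$, and the projective ones are dense among them. We may therefore assume that $X$ is projective. Then $C\subset\NS(X)$ is orthogonal to an invariant ample class. By Proposition~\ref{prop:wall}, all non-zero vectors of $C$ have square at most $-2k-4$, and Lemma~\ref{lem:pack} gives
\begin{equation}\label{eq:lower}
\det C\ge\Bigl(\frac{k+2}3\Bigr)^rd_r\ge d_r.
\end{equation}

If $p$ is odd, then $p-1$ divides $r$. For $r\le18$, Lemma~\ref{lem:prime} gives $\det C\le p^{r/(p-1)}\le3^{r/2}<d_r$. For $r=20$ we have $p\in\{3,5,11\}$, and the same lemma bounds $\det C$ by $3^4$, $5^4$ and $11^2$, respectively. All of these contradict \eqref{eq:lower}.

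If $p=2$ and $r\ge2$, then Lemma~\ref{lem:prime}, \eqref{eq:lower} and $(k+2)^2\ge8k$ give
\[
\frac{8k}9\,d_r\le\det C\le2k\cdot2^{\min(r,11)}.
\]
This is impossible, since $4d_r>9\cdot2^{\min(r,11)}$ for $2\le r\le20$.

Finally, let $p=2$ and $C=\Z\delta$, so that $g$ is the reflection in $\delta$. Then $\delta^2$ divides twice the divisibility of $\delta$, and the divisibility divides $2k$. As $-\delta^2>2k$, the square is $-4k$ and the divisibility is $2k$. Write $\delta=2kx+c\varepsilon$, where $x\in3\bU\oplus2\bE_8$ and $\varepsilon$ generates $[-2k]$. Then $c$ is odd because $\delta$ is primitive, whereas $\delta^2=-4k$ gives $c^2=2+2kx^2$. This contradiction shows that $G$ acts trivially on $H^2(X,\Z)$.

\subsection{Trivial action on second cohomology}\label{sec:aut0}
To bound $|G|$ we use a Lagrangian fibration, as Mongardi and Wandel~\cite{MW} do for type $\OG$. Let $(S,\ell)$ be a very general polarized K3 surface of degree $2k$, and let $M=M_v(S,\ell)$ with $v=m(0,\ell,1)$. The period of $M$ is irrational.

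By (C), the action of $G$ extends to all small deformations of $X$. Consider the periods of those members of $\fM$ that carry a faithful $G$-action which is trivial on $H^2$. They form a non-empty, open, $\Gamma$-invariant set. By (F) and (C), one such variety is projective and birational to $M$. The birational map is an isomorphism in codimension one, because both varieties are terminal with trivial canonical class. So $G$ acts on $M$ by symplectic birational maps that fix $\Pic(M)_\Q$. These maps fix an ample class, so they are automorphisms.

The action descends along the support morphism $M\to|m\ell|$. The fibres over smooth curves are abelian varieties, and those over integral one-nodal curves are not. Hence $G$ preserves the locus of singular curves. Since $(m,k)\neq(2,1)$, the class $m\ell$ is very ample, and this locus is the dual variety of $S$. Biduality gives a homomorphism $G\to\Aut(S)$ whose kernel acts trivially on $|m\ell|$.

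Let $f$ be an element of the kernel, of order $n$. The symplectic form identifies the tangent bundle of a smooth fibre with the pullback of the cotangent space of the base. Therefore $f$ acts on the fibre over a smooth curve $Z$ as a translation. These translations define a monodromy-invariant class $\alpha\in H_1(Z,\Z/n)$. The vanishing cycles are primitive, because one-nodal members of $|m\ell|$ are irreducible. By the Picard--Lefschetz formula, $\alpha$ is orthogonal to all of them. They generate $H_1(Z,\Z)$, as $H_1(S,\Z)=0$. Hence $\alpha=0$ and $f=\mathrm{id}$.

Thus $G$ embeds in $\Aut(S)$, which is trivial for $k\ge2$ and has order $2$ for $k=1$ \cite[Corollary~15.2.12]{Hu}. This proves Theorem~\ref{thm:A}. \qed

\begin{remark}\label{rmk:sharp}
Let $k=1$ and $m\ge3$. The covering involution of $S\to\mathbb P^2$ induces an anti-symplectic involution of $M$, which is non-trivial on $|m\ell|$. It commutes with the duality $E\mapsto\mathcal Ext^1(E,\mathcal O_S(\ell))$, which preserves $v$ and semistability. The duality is trivial on $|m\ell|$ and has linear part $-1$ on the smooth fibres, so it is also anti-symplectic. The product of the two is a non-trivial symplectic involution of $M$.
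\end{remark}

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}

By \cite[Theorem~1.1]{GGOV}, a finite group of automorphisms of a manifold of type $\OG$ acts faithfully on $H^{2,0}$. So it is cyclic, and its order $n$ satisfies $\varphi(n)\le22$ by Proposition~\ref{prop:torelli}. The integers with this property are those in Theorem~\ref{thm:B}, together with $20$, $24$, $30$, $32$, $40$, $46$, $48$, $60$.

All primes up to $23$ occur \cite{BC,BG}, and so do $16$, $28$, $36$, $42$, $44$, $66$ \cite[Theorem~1.2]{Mu}. The set of orders that occur is closed under taking divisors. It is therefore enough to exclude $20$, $24$, $30$, $32$, $46$, and to realize $15$, $26$, $34$, $38$, $50$, $54$.

\subsection{Cyclotomic sublattices}
Let $g$ be admissible of order $n$, and regard $g^\sharp$ as a sign $\pm1$. Write $\rank N_d=t_d\,\varphi(d)$, so that
\begin{equation}\label{eq:rank}
\sum_{d\mid n}t_d\,\varphi(d)=24,\qquad t_1\ge1,\qquad t_n\ge1.
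\end{equation}
For a set $I$ of divisors of $n$, put $N_I=\ker\prod_{d\in I}\Phi_d(g)$. Since $K$ has no vector of square $-2$ or $-4$, Lemma~\ref{lem:pack} gives
\begin{equation}\label{eq:pack}
\det N\ge d_{\rank N}\quad\text{for every non-zero sublattice }N\subset K.
\end{equation}
For $d\neq e$, let $\rho(d,e)$ be the order of $\Z[x]/(\Phi_d,\Phi_e)$, that is, the absolute value of the resultant. Recall that, for $d<e$, it equals $p^{\varphi(d)}$ if $e/d$ is a power of a prime $p$, and $1$ otherwise. Put $\varepsilon_d=3$ if $3\mid\Phi_d(g^\sharp)$, and $\varepsilon_d=1$ otherwise.

\begin{lemma}\label{lem:glue}
Let $p$ be a prime.
\begin{enumerate}
\item[(a)] Suppose that $p\nmid\rho(d,e)$ for all $d\in I$ and all $e\notin I$ with $t_e>0$. Then $N_I\otimes\Z_p$ is an orthogonal summand of $\bL\otimes\Z_p$. It is unimodular unless $p=3$ and $\varepsilon_d=3$ for some $d\in I$.
\item[(b)] $\det N_d$ divides $\varepsilon_d\prod_{e\ne d}\rho(d,e)^{\min(t_d,t_e)}$.
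\item[(c)] Suppose that $p$ is odd, $p\mid n$, $p^2\nmid n$, and $I$ consists of multiples of $p$. Let $C$ be the coinvariant lattice of $g^{n/p}$. Then $\det_pN_I=p^a$ with $a\le\rank N_I/(p-1)$ and $a\le25-\rank C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The index of $N_I\oplus N_I^\perp$ in $\bL$ is prime to $p$, because the minimal polynomials of $g$ on the two summands are coprime modulo $p$. So the $p$-part of $N_I^\sharp$ is a $g$-stable summand of $\bL^\sharp=\Z/3$.

(b) Let $\pi$ be the projection to $N_d\otimes\Q$. The group $N_d^\vee/\pi(\bL)$ is a quotient of $\bL^\sharp$ killed by $\Phi_d(g)$, so its order divides $\varepsilon_d$. The group $\pi(\bL)/N_d$ is a quotient of $\bL/N_d$. The latter has a $g$-stable filtration whose graded pieces are torsion-free $\Z[\zeta_e]$-modules of rank $t_e$, one for each $e\ne d$. The corresponding graded piece of $\pi(\bL)/N_d$ is a module over $\Z[x]/(\Phi_d,\Phi_e)$ generated by $t_e$ elements. It is also generated by $t_d$ elements, being a finite subquotient of a torsion-free module of rank $t_d$ over the Dedekind ring $\Z[\zeta_d]$. So its order divides $\rho(d,e)^{\min(t_d,t_e)}$.

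(c) As in (a), $N_I\otimes\Z_p$ is an orthogonal summand of $C\otimes\Z_p$. By Lemma~\ref{lem:prime}, the $p$-part of $N_I^\sharp$ is killed by $1-g^{n/p}$ and has length at most $25-\rank C$.
\end{proof}

\begin{lemma}\label{lem:parity}
If $n=20$, then $\det_2T=16^j$ with $j$ odd. If $n=24$, then $\det_2T=4^j$ with $j$ odd. If $n=30$ and $d\in\{15,30\}$, then $\det_3N_d=81^i$ and $\det_5N_d=25^j$, where $i+j$ is even for $d=15$ and odd for $d=30$.
\end{lemma}

\begin{proof}
Let $N=N_d$ be one of these lattices, of signature $(2r,*)$. Thus $r=0$ for $d=15$, and $r=1$ otherwise. Let $E=\Q(\zeta_d)$, with maximal real subfield $F$ and different $\mathfrak d$. Write $-x\cdot y=\operatorname{Tr}_{E/\Q}h(x,y)$ with $h$ hermitian, and let $a\in F^\times$ be the determinant of $h$ in some basis.

The number of real places at which $a<0$ is congruent to $r$ modulo $2$. The extension $E/F$ is unramified at all finite places. Hilbert reciprocity therefore gives $\sum_\fp v_\fp(a)\equiv r\pmod2$, where $\fp$ runs over the primes that are inert in $E/F$. At such a prime, the length of the $\Z[\zeta_d]$-module $N^\sharp$ is congruent to $v_\fp(a)+t_d\,v_\fp(\mathfrak d)$ modulo $2$.

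By Lemma~\ref{lem:glue}(b), $N^\sharp$ is supported at primes dividing $n$, as is $\mathfrak d$. The primes above $p$ are inert in $E/F$ exactly when $-1$ is a power of $p$ modulo the prime-to-$p$ part of $d$. So the inert primes dividing $n$ are the following:
\begin{itemize}
\item for $d=20$, one prime of norm $16$, with $v_\fp(\mathfrak d)=2$;
\item for $d=24$, one prime of norm $4$, with $v_\fp(\mathfrak d)=8$;
\item for $d=15,30$, two primes of norms $81$ and $25$, with $v_\fp(\mathfrak d)=1$ and $3$.
\end{itemize}
In each case $\sum_\fp v_\fp(\mathfrak d)$ is even. Hence the total length of $N^\sharp$ at these primes is congruent to $r$ modulo $2$.
\end{proof}

We also record two inequalities, which are read off from the table of the $d_r$:
\begin{align}
16\cdot5^s&<d_{4s}\qquad(1\le s\le3),\label{eq:five}\\
4^{\min(s,3)}\,3^{\min(s,5)}&<d_{2s}\qquad(1\le s\le7).\label{eq:three}
\end{align}
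Finally, the non-zero elements of $\bL^\sharp$ have square $-2/3$ modulo $2\Z$. So a primitive vector of divisibility $3$ has square congruent to $-6$ modulo $18$. Together with Lemma~\ref{lem:glue}(a) and $K\cap\cW=\emptyset$, this gives the following.
\begin{enumerate}
\item[($*$)] Let $n\in\{32,46\}$, or let $n=30$ and $t_6=0$. Then $N_2$ has no primitive vector $v$ with $v/3\in N_2^\vee$ and $v^2\in\{-6,-12,-30,-138\}$.
\end{enumerate}

\subsection{Orders $20$ and $24$}
Let $p=5$ or $p=3$, respectively. Let $C$ be the coinvariant lattice of $g^{n/p}$, and let $N\subset K$ be the orthogonal complement of $T$ in $C$. By Lemma~\ref{lem:prime}, $C$ is unimodular away from $p$. The isometry $g^{n/2}$ is $-1$ on $T$ and $+1$ on $N$. Hence $\det N=\det_2N\cdot\det_pN$, and the $2$-parts of $T^\sharp$ and $N^\sharp$ are isomorphic elementary abelian groups. They are non-trivial by Lemma~\ref{lem:parity}, so $N\ne0$.

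For $n=20$, write $\rank N=4s$ and $\det_2N=16^j$. We have $8t_{20}+4s\le23$, and $j$ is odd with $j\le\min(s,2t_{20})$. So $j=1$ and $s\le3$. Lemma~\ref{lem:glue}(c) gives $\det N\le16\cdot5^s$, which contradicts \eqref{eq:pack} and \eqref{eq:five}.

For $n=24$, write $\rank N=2s$ and $\det_2N=4^j$. We have $8t_{24}+2s\le23$, and $j$ is odd with $j\le\min(s,4t_{24})$. So $j\le\min(s,3)$ and $s\le7$. By Lemma~\ref{lem:glue}(c), $\det_3N=3^a$ with $a\le\min(s,17-2s)\le\min(s,5)$. This contradicts \eqref{eq:pack} and \eqref{eq:three}.

\subsection{Orders $32$ and $46$}
By Milgram's formula, an even lattice of determinant $1$ or $2$ has signature congruent to $0$ or $\pm1$ modulo $8$.

Let $n=32$. Then $t_{32}=1$, $t_{16}=0$, $t_8\le1$ and $t_4\le3$. We apply Lemma~\ref{lem:glue}(b) and \eqref{eq:pack} repeatedly. First, $\det N_8\le2\cdot2\cdot4\cdot16<d_4$, so $t_8=0$. Next, $\det N_4\le4^{t_4+1}$, so $t_4=0$. If $t_2=0$, then $\det T\le2$, which is impossible in signature $(2,14)$. Finally, $\det N_2$ divides $6\cdot2^{\min(t_2,8-t_2)}$, so $t_2=1$ and $N_2$ is $[-6]$ or $[-12]$. This contradicts ($*$).

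Let $n=46$. Then $T$ has signature $(2,20)$, so it is not unimodular. Lemma~\ref{lem:glue}(b) forces $t_1=t_2=1$, $\det T=23$ and $\det N_2\mid138$. The lattice $P=N_{\{2,46\}}$ is unimodular at $23$ by Lemma~\ref{lem:glue}(a), so $N_2$ is $[-46]$ or $[-138]$. The second case contradicts ($*$). In the first, $P$ has determinant $2$ and signature $(2,21)$, which is impossible.

\subsection{Order $30$}
Write $\det_3T=81^i$ and $\det_5T=25^j$. By Lemma~\ref{lem:glue}(b) we have $i\le\min(t_{10},t_{30})$ and $j\le\min(t_6,t_{30})$. As $i+j$ is odd, \eqref{eq:rank} forces $i+j=1$. In particular, $t_6+t_{10}\ge1$. Lemma~\ref{lem:glue}(a) gives $\det_3N_{10}=81^i$ and $\det_5N_6=25^j$. As for $n=24$, Lemma~\ref{lem:glue}(c) gives $\det_3N_d\le3^{\min(t_d,5)}$ for $d=3,6$.

We claim that $t_{15}=t_5=t_3=0$. Suppose that $t_{15}>0$, so that $t_{15}=t_{30}=1$. By Lemmas~\ref{lem:glue}(b) and~\ref{lem:parity}, either $\det N_{15}\le256$, or both $t_3$ and $t_5$ are positive. The first option contradicts \eqref{eq:pack}. In the second, the sum in \eqref{eq:rank} is at least $1+2+4+2+8+8=25$. Hence $t_{15}=0$.

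Now \eqref{eq:rank} gives $\min(t_5,t_{10})\le1$ and $\min(t_3,t_6)\le3$. By Lemma~\ref{lem:glue}(b),
\[
\det N_5\le16\cdot5^{t_5},\qquad\det N_3\le4^{\min(t_3,3)}\,3^{\min(t_3,5)},
\]
and the claim follows from \eqref{eq:pack}, \eqref{eq:five} and \eqref{eq:three}.

Consequently, $\det N_{10}$ divides $81^i\,5^{t_{10}}$ and $\det N_6$ divides $25^j\,3^{\min(t_6,5)}$. By \eqref{eq:pack}, only two cases remain:
\begin{enumerate}
\item[(I)] $t_{10}=1$, $t_6=0$ and $\det N_{10}=81\cdot5$;
\item[(II)] $t_6=1$, $t_{10}=0$ and $\det N_6=25\cdot3$.
\end{enumerate}
In (I), the $3$-part of $N_{10}^\sharp$ is $\Z[\zeta_5]/(3)\cong(\Z/3)^4$. So $N_{10}(1/3)$ is an even lattice of rank $4$ and determinant $5$, and $N_{10}\cong\bA_4(3)$. In (II) we find $N_6\cong\bA_2(5)$ in the same way.

Put $r=t_2$, and note that $\min(t_1,t_2)\le\min(r,7)$. The lattice $N_{\{1,2\}}$ is unimodular at $2$, so the $2$-part of $N_2^\sharp$ is elementary abelian. In particular, if $\det_2N_2=2^r$, then $N_2=R(-2)$ for a positive definite integral lattice $R$ of minimum at least $3$.

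\smallskip\noindent\emph{Case} (I). Here $\det N_2$ divides $15\cdot2^{\min(r,7)}$. It is divisible by $5$, because $N_{\{2,10\}}$ is unimodular at $5$. By \eqref{eq:pack}, we get $1\le r\le3$.

If $r=3$, then $\det N_2=120$ and $\det R=15$. The diagonal entries of a Minkowski reduced Gram matrix of $R$ have product at most $2\det R=30$. So they all equal $3$, and the other entries lie in $\{0,\pm1\}$. Such a matrix has determinant at least $16$, a contradiction.

If $r=2$, then $\det N_2=60$, since an even binary lattice cannot have determinant $30$. So $R$ has Gram matrix $\left(\begin{smallmatrix}3&0\\0&5\end{smallmatrix}\right)$ or $\left(\begin{smallmatrix}4&1\\1&4\end{smallmatrix}\right)$. The vector $(1,0)$, respectively $(1,-1)$, contradicts ($*$).

If $r=1$, then $N_2=\Z v$ with $v^2=-10$, since ($*$) excludes $v^2=-30$. As $N_{\{2,10\}}$ is unimodular at $5$, it contains a vector $v/5+x$, where $x$ represents a non-zero class in the $5$-part of $\bA_4(3)^\sharp$. Each such class has a representative of square $-12/5$ or $-18/5$. For this choice, $(v/5+x)^2$ is $-14/5$ or $-4$. It is an integer, so $K$ contains a vector of square $-4$, a contradiction.

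\smallskip\noindent\emph{Case} (II). Here $\det N_2$ divides $9\cdot2^{\min(r,7)}$, so $r\le2$ by \eqref{eq:pack}. If $r=2$, then $\det N_2=36$ and $\det R=9$, so $R=[3]\oplus[3]$. Thus $N_2$ is one of $0$, $[-6]$, $[-18]$, $[-6]\oplus[-6]$.

The $3$-part of $\bA_2(5)^\sharp$ is generated by a vector $x$ of square $-10/3$, so it is not isometric to $\bL^\sharp$. By Lemma~\ref{lem:glue}(a) for $I=\{2,6\}$, it must be glued to $N_2$. That is, $x+u/3\in K$ for some $u\in N_2$. Since $K$ is even, $u^2\equiv-6\pmod{18}$. We may take the coordinates of $u$ in $\{0,\pm1\}$, and then $u^2=-6$. Hence $(x+u/3)^2=-4$, again a contradiction.

\subsection{Orders $15$, $26$, $34$, $38$, $50$ and $54$}
For each of these $n$ we construct an even overlattice $P\supset T\oplus K$, in which $T$ and $K$ are primitive, and an isometry $g\in\OO(P)$ of order $n$, with the following properties:
\begin{itemize}
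\item $T=\ker\Phi_n(g)$ has signature $(2,*)$;
\item $K$ is negative definite, with no non-zero fixed vector and no vector of square $-2$ or $-4$;
\item $g$ acts trivially on $P^\sharp$, and $P$ embeds primitively in $3\bU\oplus2\bE_8\subset\bL$.
\end{itemize}
Then $g$ extends to $\bL$ by the identity on $P^\perp$. In the unimodular summand $3\bU\oplus2\bE_8$, a vector of divisibility $3$ has square divisible by $18$. So $K\cap\cW=\emptyset$, and the extension is admissible.

By \cite[Corollary~1.12.3]{Ni}, the embedding of $P$ exists whenever the rank of $P$ and the length of $P^\sharp$ add up to at most $21$. This will be the case except for $n=50$.

Let $n=2q$ with $q\in\{13,17,19,25,27\}$, and let $p$ be the prime dividing $q$. By \cite{Ko,OZ}, there is an even lattice $T$ of signature $(2,\varphi(q)-2)$ and determinant $p$, with an isometry $\tau$ of characteristic polynomial $\Phi_q$. It is the transcendental lattice of a K3 surface with a purely non-symplectic automorphism of order $q$. Choose $K$ as in the following table. The last three columns are signatures modulo $8$, and $K^\sharp_2$, $K^\sharp_p$ are the primary parts of the discriminant form of $K$.
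\[
\begin{array}{c|c|ccc}
q&K&T&K^\sharp_2&K^\sharp_p\\ \hline
13,\ 25&[-2p]&0&-1&0\\
19,\ 27&[-2p]&2&1&-2\\
17&\left(\begin{smallmatrix}-6&-2\\-2&-12\end{smallmatrix}\right)&4&2&4
\end{array}
\]
In the first two rows, $K_2^\sharp$ is generated by an element of square $-p/2$. In the last row $\det K=4\cdot17$, and $K^\sharp_2$ has the orthogonal basis $\frac12(1,0)$, $\frac12(1,1)$, both of square $1/2$ modulo $2\Z$. The last column then follows from Milgram's formula.

The two non-degenerate quadratic forms on $\Z/p$ are distinguished by their signature, so $T^\sharp\cong K_p^\sharp(-1)$. Let $P$ be the resulting overlattice. As $\tau$ has odd order, it acts trivially on $T^\sharp$. Hence $g=(-\tau)\oplus(-\mathrm{id})$ extends to $P$, and it acts trivially on the elementary $2$-group $P^\sharp=K_2^\sharp$. For $n=50$, the lattice $P$ has signature $(2,19)$ and the discriminant form of $[-2]$. Gluing it to $[2]$ gives the required embedding.

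Let $n=15$. Let $\tau\in\OO(\bE_8)$ be the negative of a Coxeter element, so that its characteristic polynomial is $\Phi_{15}$, and put $a=1+\tau+\tau^{-1}$. The number $1+\zeta_{15}+\zeta_{15}^{-1}$ has four conjugates, with product $-5$, and exactly one of them is negative. So the form $(x,y)\mapsto ax\cdot y$ turns $\bE_8$ into an even lattice $T$ of signature $(2,6)$. We have $T^\sharp\cong\mathbb F_{25}$, with $\tau$ acting as a primitive cube root of unity.

Let $K=\bA_2(5)$, with a rotation of order $3$. The $5$-part of $K^\sharp$ is the same module. An invariant non-degenerate quadratic form on this module is a multiple of the norm $\mathbb F_{25}\to\mathbb F_5$. Since the norm is surjective, any two such forms are equivariantly isometric. We can therefore glue $T$ and $K$ equivariantly along $\mathbb F_{25}$. The result is a lattice $P$ of signature $(2,8)$ and determinant $3$, with an isometry of order $15$. This isometry acts trivially on $P^\sharp$ because its order is odd.

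By Proposition~\ref{prop:torelli}, all six orders occur. This completes the proof of Theorem~\ref{thm:B}. \qed

\end{document}
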